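\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\beq}{\mathbb Q}
\newcommand{\ber}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that subgroups of the rationals are distinguished
by their Ramsey properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a system of linear equations \emph{partition regular} over a subgroup $G$
of $\beq$ if every finite colouring of $G\setminus\{0\}$ admits a monochromatic
solution. Barber, Hindman, Leader and Strauss proved that, for subrings
$R\not\subseteq S$ of $\beq$, some system is partition regular over $R$ and not
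over $S$. They deduced this from a theorem on central sets in rings, whose proof
rests on density estimates for iterated sumsets and on the Central Sets Theorem.

We give a short proof of both results that needs neither tool. After one
standard lemma on ultrafilters, it uses little more than the pigeonhole
principle. It also answers the two questions that end their paper: for non-zero
subgroups $G$ and $H$ of $\beq$, every system that is partition regular over $H$
is partition regular over $G$ if and only if $H$ embeds in $G$.
\end{abstract}

\section{Introduction}

Take a finite or infinite system of homogeneous linear equations with rational
coefficients, each equation involving finitely many variables, and let $G$ be a
subgroup of $\ber$. The system is \emph{partition regular over $G$} if, however
$G\setminus\{0\}$ is split into finitely many colour classes, one class contains
a solution. Rado \cite{R} determined the finite partition regular systems, and
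they are the same for $\bez$, $\beq$ and $\ber$.

For infinite systems the group matters. Hindman, Leader and Strauss \cite{HLS}
gave a system that separates $\ber$ from $\beq$, and Barber, Hindman and Leader
\cite{BHL} gave one that separates $\beq$ from $\bez$. Barber, Hindman, Leader
and Strauss \cite{BHLSb} then separated any two subrings of $\beq$ (rings have
identities). They used the following system, in which $\alpha$ is a positive
integer and the coefficients $d_{n,i}$ are arbitrary elements of an infinite
ring $R$.

\medskip\noindent
{\bf System $(*)$}:
\[
x_{n,1}+\cdots+x_{n,n}+d_{n,1}y_1+\cdots+d_{n,\alpha}y_\alpha=z_n
\qquad(n=2,3,\ldots).
\]

Their general theorem \cite[Theorem~3.6]{BHLSb} says that, if the subgroup
$m\cdot R$ is central* for every $m\in\ben$, then each central subset of $R$
contains a solution of System~$(*)$ whose values are all distinct. (The terms are
defined in Section~\ref{betaS}.) Taking $d_{n,1}=q^{-n}$ for a suitable prime $q$
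gives their main result \cite[Theorem~4.3]{BHLSb}: if $R\not\subseteq S$ are
subrings of $\beq$, then System~$(*)$ can be made to have such solutions in $R$
while not being partition regular over $S$. Our purpose is to give a simpler
proof of these two theorems, which appear below as Theorems~\ref{rings}
and~\ref{subrings}.

The proof in \cite{BHLSb} has three stages. Given a central set $C$, it first
deals with all large $n$ by means of \cite[Lemma~3.7]{BHLSa}, which says that
the iterated sumset $C-nC$ eventually contains some $m\cdot R$. That result needs
a translation-invariant density on the group and a series of lemmas on the growth
of sumsets, which go back to \cite{BHL} and to Stewart and Tijdeman \cite{ST}.
Next, the remaining equations are solved by a ring version of
\cite[Theorem~15.5]{HS}, a consequence of the Central Sets Theorem. Finally, the
solution is perturbed to make its values distinct.

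We keep the division into large and small $n$, and we keep the perturbation. The
change is that, before perturbing, we look for the $x_{n,j}$ and $z_n$ in
\[
B=\{b : C-b\in p\},
\]
where $p$ is a minimal idempotent containing $C$. This set need not lie inside
$C$, but it contains $0$ and finitely many of its translates cover the group.
These two properties reduce the first stage to a few lines of algebra, and the
second to one use of the pigeonhole principle. The perturbation then moves the
solution into $C$ and makes its values distinct at the same time.

The set $B$ is familiar from \cite[Theorem~4.39]{HS}; for a study of sets of this
kind see Glasscock and Le \cite{GL}. Our pigeonhole step is the classical
recurrence argument by which difference sets of large sets are shown to meet
every set of finite sums (see \cite[Chapter~9]{F}).

Section~\ref{betaS} contains what we need about ultrafilters. In
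Section~\ref{general} we prove the general theorem. As the argument never uses
the ring structure, we give it for homomorphisms of groups. In
Section~\ref{applications} we deduce the separation of subrings, which completes
the new proof. We then use the extra generality to separate arbitrary subgroups
of $\beq$ (Theorem~\ref{subgroups}), answering Questions~4.8 and~4.9 of
\cite{BHLSb}. We know of no earlier answer to either.

\section{The Stone--\v Cech compactification}\label{betaS}

Let $(G,+)$ be an infinite commutative group. The facts in the next two
paragraphs are basic, and can be found in Chapters 1--4 of \cite{HS}.

We write $\beta G$ for the set of ultrafilters on $G$, and regard each element of
$G$ as a principal ultrafilter. The sets $\overline A=\{p\in\beta G:A\in p\}$,
for $A\subseteq G$, are a base for a compact Hausdorff topology. The rule
\[
A\in p+q\iff\{g\in G:A-g\in q\}\in p
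\]
makes $\beta G$ a semigroup in which each map $p\mapsto p+q$ is continuous.

A minimal left ideal $M$ of $\beta G$ equals $\beta G+q$ for every $q\in M$, and
so is compact. Minimal left ideals exist, and each contains an idempotent
$p=p+p$. Such idempotents are called \emph{minimal}. A subset of $G$ is
\emph{central} if it belongs to at least one minimal idempotent, and
\emph{central*} if it belongs to all of them.

The following lemma is standard (compare \cite[Lemma~4.14 and
Theorem~4.39]{HS}), but we include its proof.

\begin{lemma}\label{basic}
Let $G$ be an infinite commutative group, let $p\in\beta G$ be a minimal
idempotent, let $C\in p$, and put $B=\{b\in G:C-b\in p\}$.
\begin{enumerate}[{\rm (a)}]
\item We have $0\in B$, and $G=B-T$ for some finite $T\subseteq G$.
\item The ultrafilter $p$ is non-principal.
\item If $E\subseteq B$ is finite, then $E+w\subseteq B\cap C$ for infinitely
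many $w\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $0\in B$. Let $M$ be a minimal left ideal containing $p$. If
$q\in M$ then $p\in\beta G+q$, so $C-t\in q$ for some $t\in G$. Thus the open
sets $\overline{C-t}$ cover $M$, and we may take a finite subcover, indexed by
$T$. For any $g\in G$ we have $g+p\in M$, so $C-t\in g+p$ for some $t\in T$. This
says that $g+t\in B$.

(b) Otherwise we could take $C$ to be a singleton. Then $B=\{0\}$, and (a) would
make $G$ finite.

(c) If $b\in B$ then $C-b\in p=p+p$, and so
$B-b=\{g:C-b-g\in p\}\in p$. Hence $\bigcap_{b\in E}\big((B\cap C)-b\big)$
belongs to $p$, and by (b) it is infinite.
\end{proof}

\section{General results}\label{general}

The property that we shall establish for System~$(*)$ is the following one, taken
from \cite{BHLSb}.

\begin{definition}
A system is \emph{strongly centrally partition regular over $G$} if every central
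subset of $G$ contains a solution in which no two variables have the same value.
\end{definition}

By Lemma~\ref{basic}(b), every finite colouring of $G\setminus\{0\}$ has a
central colour class, so such a system is partition regular over $G$.

For $B\subseteq G$, we write $nB$ for the sumset $B+\cdots+B$ with $n$ summands,
and $m\cdot B$ for $\{mb:b\in B\}$. Our first lemma takes the place of the density
argument of \cite{BHLSa}.

\begin{lemma}\label{sumset}
Let $G$ be a commutative group. Suppose that $0\in B\subseteq G$ and that $G=B-T$
for some finite set $T$. Then there are $m,k\in\ben$ such that
$m\cdot G\subseteq B-nB$ for all $n\geq k$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by $B$. Since $G=H-T$, the index $m$ of $H$ is
finite, and $m\cdot G\subseteq H$. If $b\in B$ and $b-t\in H$ then $t\in H$, so
$H=B-T'$, where $T'=T\cap H$.

Write each $t\in T'$ as $t^+-t^-$, where $t^+$ and $t^-$ are sums of elements of
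$B$, and put $s=\sum_{t\in T'}t^-$. Every element of the finite set $T'+s$ is a
sum of elements of $B$. As $0\in B$, it follows that $T'+s\subseteq nB$ for all
large $n$, and then
\[
H=H-s=B-(T'+s)\subseteq B-nB.\qedhere
\]
\end{proof}

The second lemma carries us from $B$ to $C$. It is a form of the perturbation in
the proof of \cite[Theorem~3.6]{BHLSb}, which in turn follows the Galvin--Glazer
proof of the Finite Sums Theorem. We write $w_I=\sum_{i\in I}w_i$, with
$w_\emptyset=0$.

\begin{lemma}\label{cube}
Let $G$, $C$ and $B$ be as in Lemma~\ref{basic}. Let $E\subseteq B$ and
$U\subseteq G$ be finite, and let $l\in\ben$. Then there are
$w_1,\ldots,w_l\in G$ such that the sets $E+w_I$, for
$\emptyset\neq I\subseteq\{1,\ldots,l\}$, are pairwise disjoint subsets of
$C\setminus U$.
\end{lemma}

\begin{proof}
Put $E_0=E$. Given a finite set $E_{j-1}\subseteq B$, use Lemma~\ref{basic}(c) to
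choose $w_j$ so that $E_{j-1}+w_j$ lies in $B\cap C$ and misses $E_{j-1}\cup U$.
(The last requirement excludes only finitely many values.) Put
$E_j=E_{j-1}\cup(E_{j-1}+w_j)$. By induction, $E_j$ is the disjoint union of the
sets $E+w_I$ with $I\subseteq\{1,\ldots,j\}$. If $\max I=j$, then
$E+w_I\subseteq E_{j-1}+w_j\subseteq C\setminus U$.
\end{proof}

In the next theorem, a reader interested only in System~$(*)$ may take
$L=G^\alpha$ and let $\pi$ be the identity.

\begin{theorem}\label{main}
Let $G$ and $L$ be commutative groups, with $G$ infinite and with $m\cdot L$ of
finite index in $L$ for every $m\in\ben$. Let $\alpha\in\ben$, let
$\pi:L\to G^\alpha$ be a surjective homomorphism, and let $\varphi_n:L\to G$ be a
homomorphism for each $n\geq2$. Then, for every central set $C\subseteq G$, there
are $v\in L$ and pairwise distinct elements $y_i$, $x_{n,j}$, $z_n$ of
$C\setminus\{0\}$ such that $\pi(v)=(y_1,\ldots,y_\alpha)$ and
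\[
x_{n,1}+\cdots+x_{n,n}+\varphi_n(v)=z_n\qquad(n\geq2).
\]
\end{theorem}

\begin{proof}
Take $B$ and $T$ from Lemma~\ref{basic}, and $m$ and $k$ from Lemma~\ref{sumset}.
For each $g\in G$ fix $\tau(g)\in T$ with $g+\tau(g)\in B$. Note that
$\tau(g)=\tau(g')$ implies $g-g'\in B-B$. Give $u\in L$ the colour
\[
\big(u+m\cdot L,\ \tau(\varphi_2(u)),\ \ldots,\ \tau(\varphi_k(u))\big).
\]
This uses a finite number $r$ of colours. If $v$ is the difference of two
elements of the same colour, then
\begin{equation}\label{inB}
\varphi_n(v)\in B-nB\qquad\text{for all }n\geq2.
\end{equation}
Indeed, for $n\leq k$ we have $\varphi_n(v)\in B-B\subseteq B-nB$, because
$0\in B$, while for $n>k$ we have $\varphi_n(v)\in m\cdot G\subseteq B-nB$.

We first choose $v$. Lemma~\ref{cube}, with $E=U=\{0\}$, gives $r\alpha$ elements
of $G$ whose non-empty subset sums are distinct members of $C\setminus\{0\}$.
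Arrange them into $r$ vectors $\vec a_1,\ldots,\vec a_r\in G^\alpha$, and for
$0\leq j\leq r$ pick $u_j\in L$ with $\pi(u_j)=\vec a_1+\cdots+\vec a_j$. Some
$u_i$ and $u_j$, with $i<j$, have the same colour. Then $v=u_j-u_i$ satisfies
\eqref{inB}, and the coordinates $y_1,\ldots,y_\alpha$ of
$\pi(v)=\vec a_{i+1}+\cdots+\vec a_j$ are distinct members of $C\setminus\{0\}$.

Now take $n=2,3,\ldots$ in turn. By \eqref{inB}, we can write
$\varphi_n(v)=b_0-b_1-\cdots-b_n$ with $b_0,\ldots,b_n\in B$. Apply
Lemma~\ref{cube} with $l=n$ and $E=\{b_0,\ldots,b_n\}$, letting $U$ consist of
$0$ and all values assigned so far. Put
\[
x_{n,j}=b_j+w_j\quad(1\leq j\leq n),\qquad z_n=b_0+w_1+\cdots+w_n.
\]
These lie in $C\setminus U$ and satisfy the equation with index $n$. They are
distinct because, for $n\geq2$, the sets $\{1\},\ldots,\{n\}$ and
$\{1,\ldots,n\}$ are distinct.
\end{proof}

This contains the general theorem of Barber, Hindman, Leader and Strauss
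\cite[Theorem~3.6]{BHLSb}.

\begin{theorem}\label{rings}
Let $R$ be an infinite ring such that, for each $m\in\ben$, the subgroup
$m\cdot R$ is central* or has finite index. Then, for any $\alpha\in\ben$ and any
$d_{n,i}\in R$, System~$(*)$ is strongly centrally partition regular over $R$.
\end{theorem}

\begin{proof}
Suppose that $m\cdot R$ is central*, and take $C=m\cdot R$ in Lemma~\ref{basic}.
An ultrafilter contains at most one coset of $m\cdot R$, so $B=m\cdot R$, and
this has finite index by part (a). So in either case we may apply
Theorem~\ref{main} with $G=R$, $L=R^\alpha$, $\pi$ the identity and
$\varphi_n(y_1,\ldots,y_\alpha)=d_{n,1}y_1+\cdots+d_{n,\alpha}y_\alpha$.
\end{proof}

\section{Applications}\label{applications}

We now specialise to the rationals, where the finite index hypothesis is
automatic.

\begin{proposition}\label{index}
If $G$ is a subgroup of $\beq$ and $m\in\ben$, then $m\cdot G$ has index at most
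$m$ in $G$.
\end{proposition}

\begin{proof}
Any $m+1$ elements of $G$ generate a cyclic group $Z$, so two of them are
congruent modulo $m\cdot Z\subseteq m\cdot G$.
\end{proof}

We shall also use a standard consequence of B\'ezout's identity. Let $G$ be a
subgroup of $\beq$ containing $1$, and let $a/b$ be a fraction in lowest terms.
Then
\begin{equation}\label{bezout}
a/b\in G\iff q^{-j}\in G\text{ for every prime power $q^j$ dividing $b$},
\end{equation}
and $a/b$ is an integer combination of $1$ and these numbers $q^{-j}$.

Here is the main result of \cite{BHLSb}.

\begin{theorem}\label{subrings}
Let $R$ and $S$ be subrings of $\beq$ with $R\not\subseteq S$. Then there is a
prime $q$ with $1/q\in R\setminus S$. For any such $q$, System~$(*)$ with
$\alpha=1$ and $d_{n,1}=q^{-n}$ is strongly centrally partition regular over $R$
and has no solution in $S\setminus\{0\}$.
\end{theorem}

\begin{proof}
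By \eqref{bezout}, a subring of $\beq$ contains a given rational exactly when it
contains $1/q$ for each prime $q$ dividing the denominator. So $q$ exists. The
assertion about $R$ follows from Theorem~\ref{rings} and
Proposition~\ref{index}. A solution in $S\setminus\{0\}$ would have
$q^{-n}y_1\in S$ for all $n\geq2$. For large $n$ the denominator of this number
is divisible by $q$, which would put $1/q$ in $S$.
\end{proof}

As in \cite{BHLSb}, inverting the primes in each member of a chain of continuum
many sets of primes gives a chain of continuum many subrings, any two of which
are separated by some system.

The rest of the paper is not needed for the proof just given. In
\cite[Question~4.8]{BHLSb} it is asked whether, if $G$ and $H$ are subgroups of
$\beq$ and $H$ does not embed in $G$, some system must be partition regular over
$H$ and not over $G$. Question~4.9 there is the case in which $G=\bez$ and $H$
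consists of the rationals with squarefree denominators. The difficulty in that
case is that no prime $q$ satisfies $q\cdot H=H$. However, each element of $H$ is
a sum of two elements, each of which is divisible in $H$ by infinitely many
prescribed primes. This suggests the following system, in which the $c_n$ are
positive integers and $u_n$ is an abbreviation for $z_n-x_{n,1}-\cdots-x_{n,n}$.

\medskip\noindent
{\bf System $(**)$}:
\[
c_nu_n+c_{n+1}u_{n+1}=y\qquad(n=2,3,\ldots).
\]

\begin{lemma}\label{coefficients}
Let $G$ and $H$ be non-zero subgroups of $\beq$ such that $H$ does not embed in
$G$. Then there are $c_2,c_3,\ldots\in\ben$ such that
\begin{enumerate}[{\rm (i)}]
\item no non-zero element of $G$ lies in $c_n\cdot G$ for infinitely many $n$;
\item $H=H_0+H_1$, where $H_0=\bigcap_{n\text{ even}}c_n\cdot H$ and
$H_1=\bigcap_{n\text{ odd}}c_n\cdot H$.
\end{enumerate}
\end{lemma}

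\begin{proof}
After rescaling each group, we may assume that both contain $1$. For a prime $q$,
let $\nu_q$ be the $q$-adic valuation and let
$g_q=\sup\{j\geq0:q^{-j}\in G\}$. By \eqref{bezout}, $G$ consists of the
rationals $x$ with $\nu_q(x)\geq-g_q$ for every $q$. Define $h_q$ from $H$ in the
same way, and let $Q=\{q:g_q<h_q\}$.

If $h_q=\infty$ for some $q\in Q$, take $c_n=q^n$. Every $x\in c_n\cdot G$ has
$\nu_q(x)\geq n-g_q$, which gives (i), and $c_n\cdot H=H$, which gives (ii).

Otherwise $Q$ is infinite, for if it were finite then multiplication by
$\prod_{q\in Q}q^{h_q}$ would embed $H$ in $G$. List $Q$ without repetition as
$q_2,q_3,\ldots$ and take $c_n=q_n^{h_{q_n}}$. Every $x\in c_n\cdot G$ has
$\nu_{q_n}(x)\geq1$, which gives (i). Also
$c_n\cdot H=\{x\in H:\nu_{q_n}(x)\geq0\}$. So an element of $H$ of the form
$q^{-j}$, with $q$ prime and $j\geq0$, lies in $c_n\cdot H$ for all but at most
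one $n$, and hence lies in $H_0$ or in $H_1$. These elements generate $H$, so
(ii) holds.
\end{proof}

\begin{theorem}\label{subgroups}
Let $G$ and $H$ be non-zero subgroups of $\beq$ such that $H$ does not embed in
$G$. With the coefficients given by Lemma~\ref{coefficients}, System~$(**)$ is
strongly centrally partition regular over $H$ and has no solution in
$G\setminus\{0\}$.
\end{theorem}

\begin{proof}
Let $C$ be central in $H$, and let $L=H_0\times H_1$. By
Proposition~\ref{index}, each $m\cdot L$ has finite index in $L$. Define
homomorphisms from $L$ to $H$ by
\[
\pi(a_0,a_1)=a_0+a_1,\qquad
\varphi_n(a_0,a_1)=\begin{cases}a_0/c_n&\text{if $n$ is even,}\\
a_1/c_n&\text{if $n$ is odd.}\end{cases}
\]
By (ii), $\pi$ is surjective. Theorem~\ref{main}, with $\alpha=1$, gives
$(a_0,a_1)\in L$ and distinct $y$, $x_{n,j}$, $z_n$ in $C$ such that $y=a_0+a_1$
and $c_nu_n$ is alternately $a_0$ and $a_1$. This is a solution of
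System~$(**)$.

Now take any solution in $G$. Comparing consecutive equations shows that
$c_nu_n=c_{n+2}u_{n+2}$ for all $n\geq2$. So each of $c_2u_2$ and $c_3u_3$ lies
in $c_n\cdot G$ for infinitely many $n$. By (i) both are $0$, and hence $y=0$.
\end{proof}

Both questions therefore have a positive answer. (The excluded case $G=\{0\}$ is
trivial, as no system is partition regular over that group.) In particular, if
$c_2,c_3,\ldots$ are the primes in order, then System~$(**)$ is partition regular
over the rationals with squarefree denominators and is not partition regular
over $\bez$.

Conversely, if $H$ embeds in $G$, then any colouring of $G\setminus\{0\}$ can be
pulled back to $H\setminus\{0\}$, so every system that is partition regular over
$H$ is partition regular over $G$. This completes the characterisation stated in
the abstract.

Lemma~\ref{sumset} is useful only because our equations become arbitrarily long,
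and the method says nothing about the following.

\begin{question}
Can $\beq$ be separated from $\bez$ by a system in which the number of variables
in each equation is bounded?
\end{question}

\end{document}
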